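\documentclass[a4paper,10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\HH}{\mathcal H^+}
\newcommand{\II}{\mathscr I^+}
\newcommand{\MM}{\mathcal M}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\be}{\mathbf e}
\newcommand{\bb}{\mathbf b}
\newcommand{\bm}{\mathbf m}
\newcommand{\dk}{\mathfrak d}
\newcommand{\one}{\mathbf 1}
\newcommand{\ang}{\langle\nabla\rangle}
\newcommand{\les}{\lesssim}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Div}{div}

\title{\textbf{A short proof of wave decay and horizon instability on strongly
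charged extremal Kerr--Newman black holes}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Fang, Giorgi and Wan on
boundedness, integrated decay and weighted hierarchies for scalar waves on
slowly rotating extremal Kerr--Newman black holes, together with pointwise decay
and the Aretakis instability. The Morawetz multiplier has coefficients that are
explicit polynomials in $M/r$. Trapping reduces to completing one square in each
separated mode, and one computation treats both the horizon and null infinity.
No pseudodifferential calculus is needed, and the range of horizon weights is
almost doubled. For sources that meet the trapped set, we show that the energy
bound as originally stated is false, and we prove it with the customary
additional term.
\end{abstract}

\tableofcontents

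\section{Introduction}

Boundedness and decay for the wave equation
\begin{equation}\label{wave}
 \Box_g\psi=F
\end{equation}
are the first properties to check on a black hole whose stability is in
question. In the Kerr--Newman family, with mass $M$, rotation parameter $a$ and
charge $e$, the behavior of solutions changes when $a^2+e^2$ reaches $M^2$. At
this extremal threshold the horizon has no redshift. Aretakis found that
derivatives transversal to it then need not decay, even when the solution does.

A large charge allows an extremal black hole to rotate slowly. In this regime
Fang, Giorgi and Wan \cite{FGW} obtained the first decay theorem on a rotating
extremal background that assumes no symmetry of the solution. We prove their
result by a much shorter route.

\begin{theorem}[Informal version of Theorem \ref{main} and its corollaries]
\label{informal}
Let $a^2+e^2=M^2$ and $|a|\ll M$. Regular solutions of $\Box_g\psi=0$ obey
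uniform energy bounds, integrated local energy decay, and weighted hierarchies at
the horizon and at null infinity, to every order. For every $\delta>4a^2/M^2$
with $\delta<1$ they satisfy $|\psi|\les r^{-1}\tau^{-(1-\delta)/2}$. For generic
data, $\partial_r\psi$ does not decay along the horizon and $\partial_r^2\psi$
grows at least linearly there.
\end{theorem}

\begin{remark}[The source term]
The Main Theorem of \cite[\S3.2]{FGW} also allows $F\ne0$, measured at order $s$
in a weighted spacetime $H^{s-1}$ norm. We prove that estimate exactly as stated
whenever $F$ vanishes near the trapped set. For general $F$ it needs a
correction: its bound for the spacetime integral is true, but its bound for the
energy is false already for $s=1$. We prove both assertions, and we prove the
energy bound with an additional norm of $F$ near trapping. See Proposition
\ref{source}. The applications in \cite{FGW} have $F=0$ and are unaffected.
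\end{remark}

Any proof has to deal with the missing redshift, with superradiance and with
trapping. For superradiance we use, as in \cite{FGW}, a timelike multiplier that
is Killing near the trapped set. The simplifications concern the other two
obstacles and the way in which the estimates are joined.

\subsection{Previous results}

Aretakis proved decay and horizon instability on extremal Reissner--Nordstr\"om
\cite{Are11}, proved decay of axisymmetric waves on extremal Kerr \cite{Are12},
and found the conservation law on general extremal horizons \cite{Are15}. The
$r^p$-weighted estimates are due to Dafermos--Rodnianski \cite{DRp}. Their
counterpart at an extremal horizon, including commutation with the transversal
derivative, was developed by Angelopoulos--Aretakis--Gajic \cite{AAG}. Gajic
studied azimuthal modes on extremal Kerr \cite{Gaj23} and charged fields on
near-extremal Reissner--Nordstr\"om \cite{Gaj26}. The latter paper also measures
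distance to the horizon by a difference of inverse radii, as we do.

On slowly rotating Kerr, trapping was treated by Dafermos--Rodnianski \cite{DR}
through Carter's separation, by Tataru--Tohaneanu \cite{TT} through a small
pseudodifferential correction of a differential multiplier, and by
Andersson--Blue \cite{AB} through second-order symmetry operators. For larger
subextremal $a$ see \cite{DRS} and the recent work of He--Klainerman \cite{HK}.
Holzegel--Mavrogiannis--Velozo Ruiz \cite{HMV} gave short proofs of integrated
decay with explicit multipliers on static backgrounds, extremal
Reissner--Nordstr\"om among them. They use a different radial function from ours
and a Hardy inequality for the spherical mean.

As far as we know, \cite{FGW} contains the only earlier proof of Theorem
\ref{informal}. Following \cite{Sto,GW}, it builds a piecewise defined singular
Morawetz multiplier, regularizes it, and repairs its bulk with a Hardy current
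and a degenerate redshift estimate. At trapping it follows \cite{TT}, using the
Weyl calculus, Malgrange preparation and a decomposition into seven squares. None
of these steps is needed below, and we use no lemma from \cite{FGW}.

\subsection{Sketch of the proof}

Set $M=1$, $\phi=r\psi$, $x=\frac12-\frac1r$ and $\mu=\frac14-x^2$. The horizon is
$x=-\frac12$ and null infinity is $x=\frac12$. For $a=0$ the map $x\mapsto-x$ is
the Couch--Torrence inversion \cite{CT}.

\subsubsection{The boundary-weighted hierarchies}
In these variables the operator has the same form at both ends, also for
$a\neq0$. The weighted multiplier of \cite[\S4]{FGW} therefore has to be computed
only once. Commuting with transversal derivatives improves the signs, so the same
computation covers all orders.

\subsubsection{The Morawetz multiplier and trapping}
Let $R=\mu^2\partial_x$. For $a=0$, the classical multiplier
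$fR+\frac12(Rf)$ with the simplest choice, $f=x$, has bulk
\[
 2(R\phi)^2+4x^2\mu|\nabla\phi|^2+2\mu^3\phi^2 ,
\]
which is already pointwise positive. For $a\neq0$ the tangential part of the bulk
becomes, in each separated mode, a positive multiple of $x(x+z)$ with $z=O(a)$.
Now $x(x+z)\geq-z(x+z)$, and the right-hand side is the tangential bulk of the
small multiplier $f=-z$. Its integral is therefore $O(a)$ times terms which we
control without degeneration. The idea of moving the zero of $f$ with the
frequency is from \cite{DR}, and that of a small correction localized near
trapping is from \cite{TT}. In our setting they reduce to Lemma \ref{trap}, which
needs no division into frequency regimes.

\subsubsection{Joining the estimates}
We cut off the energy-Morawetz current before it reaches the two ends. The
outgoing part of the resulting error has a good sign, and the hierarchies absorb
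the rest. The cutoff also suppresses the $O(a)$ mixed term at the horizon which
confines \cite{FGW} to half of the hierarchy.

\subsection{Outline of the paper}
\begin{itemize}
\item Section \ref{s:prelim} sets up the equation and the currents.
\item Section \ref{s:main} states the results and derives the horizon instability.
\item Section \ref{s:hier} proves the hierarchies, and Section \ref{s:mor} the
energy-Morawetz estimate.
\item Section \ref{s:proof} proves the main theorem and pointwise decay.
\item Appendix \ref{s:app}, which the rest does not use, discusses sources at
trapping.
\end{itemize}

\section{Preliminaries}\label{s:prelim}

\subsection{Extremal Kerr--Newman spacetime}

We scale to $M=1$ and assume $|a|\le\frac14$. In Boyer--Lindquist coordinates
$(t,r,\theta,\varphi)$, $r>1$, put $|q|^2=r^2+a^2\cos^2\theta$ and
\[
 x=\frac12-\frac1r,\qquad \mu=\frac14-x^2=\frac{r-1}{r^2},\qquad
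 \rho=\frac12-|x|,\qquad \sigma=\operatorname{sgn}x .
\]
Thus $\mu=\rho(1-\rho)$, and $\rho$ vanishes at the horizon $\HH$ ($\sigma=-1$)
and at null infinity $\II$ ($\sigma=+1$). A prime denotes the $x$-derivative, and
a dot the $\rho$-derivative, of a function of $x$ or of the coefficients of a
vector field. Let $T=\partial_t$, $\Phi=\partial_\varphi$ and
\[
 S=aT+\Phi,\qquad V=T+\frac a{r^2}S,\qquad R=\mu^2\partial_x,\qquad
 Z=a\sin\theta\,T+\frac{\Phi}{\sin\theta}.
\]
We write $|D\phi|^2=(\partial_\theta\phi)^2+(Z\phi)^2$, and $\nabla,\Delta$ for
the gradient and Laplacian of the unit sphere. Then
$(V\phi)^2+|D\phi|^2\simeq(T\phi)^2+|\nabla\phi|^2$. The rescaled inverse metric
$\hat g=|q|^2g^{-1}$ is
\begin{equation}\label{metric}
 \hat g(d\phi,d\phi)=\mu^{-2}\big((R\phi)^2-(V\phi)^2\big)+|D\phi|^2 .
\end{equation}
From $(1+a^2r^{-2}\cos^2\theta)S=\sin\theta\,Z+a\cos^2\theta\,V$ we get
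\begin{equation}\label{S}
 |S\phi|\le|D\phi|+|a||V\phi|,\qquad\text{and we note}\qquad V'=-2ar^{-1}S .
\end{equation}

On each half $\{\sigma x>0\}$ we also use the Eddington--Finkelstein chart
$(t_\sigma,\rho,\theta,\varphi_\sigma)$, where
\[
 t_\sigma=t-\sigma\int\frac{r^2+a^2}{(r-1)^2}\,dr,\qquad
 \varphi_\sigma=\varphi-\sigma\int\frac{a}{(r-1)^2}\,dr .
\]
Let $Y=\partial_\rho$ in this chart. Then
\begin{equation}\label{Y}
 Y=-\mu^{-2}(V+\sigma R),\qquad
 \hat g(d\phi,d\phi)=\mu^2(Y\phi)^2+2V\phi\,Y\phi+|D\phi|^2 .
\end{equation}
So $\hat g$ is smooth and Lorentzian up to $\rho=0$, and $V-Y$ is future timelike
up to $\rho=0$.

Fix $0<d\le\frac1{20}$. We call $\{|x|\le2d\}$ the \emph{trapping region}, and we
fix a smooth $\chi:\mathbb R\to[0,1]$ that equals $1$ on $[-d,d]$ and is supported
in $(-2d,2d)$.

\begin{definition}
A time function $\tau=t+H(x)$ is \emph{admissible} if $H=0$ in the trapping
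region, $\tau-t_\sigma$ is a Lipschitz function of $\rho\in[0,\frac12]$ on each
half, and $\hat g(d\tau,d\tau)$ is bounded above by a negative constant.
\end{definition}

The time function of \cite[\S2.2.1]{FGW}, taken equal to $t$ near $r=2$, is
admissible for $a\ne0$ and small $d$: it satisfies $\hat g(d\tau,d\tau)\le-a^2$.
(For $a=0$ its leaves are null near the ends, and one uses any admissible $\tau$
instead.) We write $\Sigma(\tau)$ for the leaves and
$\MM=\MM(\tau_1,\tau_2)=\{\tau_1\le\tau\le\tau_2\}$. These carry the measures
$dx\,d\mathring\gamma$ and $d\tau\,dx\,d\mathring\gamma$, where $d\mathring\gamma$
is the round measure, and divergences refer to the latter. An integral labelled
only by a condition on $x$ is taken over that part of $\MM$.

\subsection{The wave equation}

Put $\phi=r\psi$ and $G=r|q|^2F$. Since
$r\partial_r\big((r-1)^2\partial_r\psi\big)=\partial_x(\mu^2\partial_x\phi)-2\mu\phi$,
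equation \eqref{wave} reads $P\phi=G$, where
\begin{equation}\label{P}
 P=\partial_x\mu^2\partial_x-\mu^{-2}V^2+\mathcal O-2\mu
  =Y\mu^2Y+2VY+\dot V+\mathcal O-2\mu
\end{equation}
and $\mathcal O=\Delta+2aT\Phi+a^2\sin^2\theta\,T^2$. We take $\phi$ real and smooth
up to $\rho=0$ in the Eddington--Finkelstein charts. This regularity propagates,
because $P$ is a smooth wave operator up to the two future null boundaries. The
estimates extend to less regular solutions by the usual approximation.

\subsection{Currents and divergence theorem}

Let $\mathcal L=\hat g(d\phi,d\phi)+2\mu\phi^2$. For a vector field $X$ and a
function $w(x)$ define
\[
 J^{X,w}=2(X\phi+w\phi)\,\hat g(d\phi,\cdot)-\mathcal LX-\phi^2\hat g(dw,\cdot).
\]
As $P\phi=\Div\hat g(d\phi,\cdot)-2\mu\phi$, the product rule gives
$\Div J^{X,w}=K^{X,w}+2(X\phi+w\phi)P\phi$ with
\begin{equation}\label{K}
 K^{X,w}=-(\mathrm{Lie}_X\hat g)(d\phi,d\phi)-2(X\mu)\phi^2
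 +(2w-\Div X)\mathcal L-(\mu^2w')'\phi^2 .
\end{equation}
The flux of a current $J$ through a covector $\xi$ is $j(\xi)=-\xi(J)$. If $J$
vanishes at $\rho=0$, then
\begin{equation}\label{stokes}
 \int_{\Sigma(\tau_2)}j(d\tau)+\int_{\MM}\Div J=\int_{\Sigma(\tau_1)}j(d\tau).
\end{equation}

\begin{lemma}\label{bulks}
Let $f,f_1,f_2$ be functions of $x$ and $W=f_1T+f_2\Phi$. Then
\begin{align}
 K^{fR,w}&=2f'(R\phi)^2+2fV\phi\,V'\phi+4x\mu f\big(|D\phi|^2+3\mu\phi^2\big)
   +(2w-\mu^2f')\mathcal L-(\mu^2w')'\phi^2,\label{KR}\\
 K^{W,0}&=2R\phi\,W'\phi,\label{KW}\\
 K^{-fY,0}&=(2f\mu\dot\mu-\dot f\mu^2)(Y\phi)^2+\dot f|D\phi|^2
   +2f\dot V\phi\,Y\phi+2(\dot f\mu+f\dot\mu)\phi^2 .\label{KY}
\end{align}
\end{lemma}
\begin{proof}
The three multipliers commute with $\partial_\theta$ and $Z$. Insert in \eqref{K}
the form \eqref{metric} for the first two and \eqref{Y} for the third, and use
$\mu'=-2x$ together with
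\begin{align*}
 [fR,R]&=-\mu^2f'R,& [fR,V]&=f\mu^2V',& \Div(fR)&=(f\mu^2)',\\
 [W,R]&=-\mu^2W',& [W,V]&=0,& \Div W&=0,\\
 [fY,Y]&=-\dot fY,& [fY,V]&=f\dot V,& \Div(fY)&=\dot f.\qedhere
\end{align*}
\end{proof}

For $\rho>0$, the frame consisting of $V$ and
$\vec e=(R,\mu\partial_\theta,\mu Z)$ is orthonormal for $\mu^2\hat g$. A covector
$\xi$ is \emph{future causal} if $|\xi(\vec e\,)|\le\xi(V)$. We write $j^{X,w}$ for
the flux of $J^{X,w}$, and $j_V=j^{V,0}$.

\begin{lemma}\label{flux}
Let $\xi$ be future causal. If $X$ has bounded components in this frame,
$|w|\les\mu^2$ and $|w'|\les\mu$, then $|j^{X,w}(\xi)|\les j_V(\xi)$. The constant
is proportional to these bounds.
\end{lemma}
\begin{proof}
By the dominant energy condition, $j^{X,0}(\xi)\ge0$ for future causal $X$.
Applying this to $CV\pm X$ settles the case $w=0$. Next normalize $\xi(V)=1$ and
put $n=\mu^2\hat g(\xi,d\phi)=-V\phi+\xi(\vec e\,)\cdot\vec e\phi$. Then
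\begin{equation}\label{jV}
 \mu^2j_V(\xi)=n^2+|\vec e\phi|^2-\big(\xi(\vec e\,)\cdot\vec e\phi\big)^2
 +2\mu^3\phi^2\ \ge\ n^2+2\mu^3\phi^2 ,
\end{equation}
and this dominates $\mu^2j^{0,w}(\xi)=-2w\phi n+\xi(R)\mu^2w'\phi^2$.
\end{proof}

\section{Main theorem}\label{s:main}

\subsection{Function spaces and energy norms}

We use the two densities
\[
 \be[\phi]=(Y\phi)^2+(V\phi)^2+|D\phi|^2+\phi^2,\qquad
 \bb[\phi]=(\rho Y\phi)^2+(V\phi)^2+|D\phi|^2+\phi^2 .
\]
On each half, $\dk^{\le k}$ stands for all products of at most $k$ factors chosen
from $T$, $\rho Y$ and the rotations of the Eddington--Finkelstein chart. A sum
over these products is understood. Given exponents $\alpha$ and $\beta$, set
$\gamma=\alpha$ for $x<0$ and $\gamma=\beta-2$ for $x>0$, and define
\begin{align*}
 E_s(\tau)&=\int_{\Sigma(\tau)}\rho^{1+\gamma}\be[\dk^{\le s-1}\phi],&
 \|\phi\|_k^2&=\int_\MM\rho^\gamma|\dk^{\le k}\phi|^2,\\
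 B_s&=\|\phi\|_{s-1}^2+\int_{|x|\ge3d}\rho^\gamma|\dk^{\le s}\phi|^2,&
 \mathcal T_s&=\Big(\int_{\tau_1}^{\tau_2}
 \|(T,\Phi)^{\le s-1}G\|_{L^2(\Sigma(\tau)\cap\{|x|\le2d\})}\,d\tau\Big)^2 .
\end{align*}
In the usual notation the weights are $p=1-\alpha$ at $\HH$ and $p=3-\beta$ at
$\II$.

\subsection{Statement of the main theorem}

\begin{theorem}[Main Theorem]\label{main}
Fix $\bar\alpha\in[0,1)$. There is $a_0=a_0(d,\bar\alpha)>0$ with the following
property. Let $|a|\le a_0$, let $\tau$ be admissible, and let
\[
 -1+4a^2<\alpha\le\bar\alpha,\qquad 1<\beta<3,\qquad s\ge1 .
\]
Then every solution of \eqref{wave} satisfies, with a constant independent of
$\tau_1<\tau_2$,
\begin{equation}\label{mainest}
 \sup_{[\tau_1,\tau_2]}E_s+B_s\les E_s(\tau_1)+\|G\|_{s-1}^2+\mathcal T_s .
\end{equation}
\end{theorem}

\begin{remark}[Comparison of norms]
Since $r^2dr=r^4dx$, the quantities $E_s^{1/2}$, $\|\phi\|_{s-1}$ and
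$\|G\|_{s-1}$ are equivalent, respectively, to the norms
\[
 \|\psi\|_{H_{\rm fin}^{s,-\frac{\alpha+1}2,-\frac{\beta+1}2}(\Sigma(\tau))},\qquad
 \|\psi\|_{H_{\rm b}^{s-1,-\frac\alpha2,-\frac\beta2}(\MM)},\qquad
 \|F\|_{H_{\rm b}^{s-1,-\frac\alpha2,-\frac{\beta-4}2}(\MM)}
\]
of \cite[\S3.1]{FGW}. The two other terms in the Main Theorem there are integrals
over $\HH$ and $\II$ of regular densities multiplied by $\rho^{1+\gamma}$, so they
vanish. That theorem has $\alpha<0$, so it is the case $\bar\alpha=0$ of
\eqref{mainest} without the term $\mathcal T_s$. We do not discuss the microlocal
refinement of the bulk norm given in the remark that follows it.
\end{remark}

The term $\mathcal T_s$ vanishes if $F=0$ in the trapping region. Terms of this
kind are customary \cite{Luk,Gaj26}, and the next result describes its role.

\begin{proposition}\label{source}
In the setting of Theorem \ref{main}:
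\begin{enumerate}
\item[(i)] for $s=1$, the bound $E_1(\tau_2)\les E_1(\tau_1)+\|G\|_0^2$ is false;
\item[(ii)] $\mathcal T_s$ may be replaced in \eqref{mainest} by
$\mathcal T_s'=\int_{|x|\le2d}|(T,\Phi)^{\le s}G|^2$;
\item[(iii)] $\|\phi\|_{s-1}^2\les E_s(\tau_1)+\|G\|_{s-1}^2$ holds with no
additional term.
\end{enumerate}
\end{proposition}
\begin{proof} See Appendix \ref{s:app}. \end{proof}

\subsection{Applications: decay and blow-up}

Here $F=0$ and $|a|\le a_0$. We write $E_s^\gamma$ for the energy with the same
exponent $\gamma$ at both ends.

\begin{corollary}[Pointwise decay]\label{decay}
Let $\delta>4a^2$, $\delta_1>0$ and $\delta+\delta_1<1$. For $\tau\ge\tau_1$ and
$r\geq1$,
\[
 |\psi|\les r^{-1}(1+\tau-\tau_1)^{-\frac{1-\delta-\delta_1}2}\,
 E_4^{-1+\delta}(\tau_1)^{1/2}.
\]
\end{corollary}
\begin{proof} See Section \ref{s:decay}. \end{proof}

\begin{corollary}[Aretakis instability]
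Let $\langle\cdot\rangle$ denote the integral over the sphere
$\Sigma(\tau)\cap\HH$, and take $\partial_r$ in the ingoing chart. The charge
$H_0=\langle2(1+a^2)\partial_r\psi+2\psi+a^2\sin^2\theta\,T\psi\rangle$ is constant,
and as $\tau\to\infty$,
\[
 \langle\partial_r\psi\rangle\to\frac{H_0}{2(1+a^2)},\qquad
 \frac{\langle\partial_r^2\psi\rangle}{\tau}\to-\frac{H_0}{2(1+a^2)^2}.
\]
\end{corollary}
The charge is that of \cite{Are15}. It is a nonzero linear functional of the data,
so $H_0\neq0$ generically.
\begin{proof}
In the ingoing chart the equation is
\[
 \partial_r\big((r-1)^2\partial_r\psi\big)
 +2\big((r^2+a^2)T+a\Phi\big)\partial_r\psi+2rT\psi+\mathcal O\psi=0 .
\]
Integrating over the sphere at $r=1$ gives $TH_0=0$. By Corollary \ref{decay},
$\psi$, $T\psi$ and $T^2\psi$ tend to zero, and the first limit follows.
Multiplying by $\sin^2\theta$ before integrating gives
\[
 2(1+a^2)\langle\sin^2\theta\,T\partial_r\psi\rangle
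 =-\langle2\sin^2\theta\,T\psi+\psi\,\Delta\sin^2\theta
 +a^2\sin^4\theta\,T^2\psi\rangle\to0 .
\]
Differentiating in $r$ before integrating gives
\[
 T\big\langle2(1+a^2)\partial_r^2\psi+6\partial_r\psi+2\psi
 +a^2\sin^2\theta\,T\partial_r\psi\big\rangle=-2\langle\partial_r\psi\rangle .
\]
The last three terms on the left have bounded integrals over the sphere.
Integration in $\tau$ now gives the second limit.
\end{proof}

\section{$\HH$- and $\II$-weighted hierarchies}\label{s:hier}

In this section we fix one end $\sigma$ and put $U=\{\sigma x\ge3d\}$. We assume
$|\gamma|<1$, and at the horizon also $|\gamma|\le1-4a^2$.

\subsection{The weighted multiplier}

\begin{proposition}\label{end}
Let $k\ge0$, $\lambda=\gamma+2k$ and $P_k=P+2k\mu\dot\mu Y$. There are $\rho_0,C>0$
depending only on $d,\gamma,k$, and $C'$ depending also on $a$ and the time
function, such that every $\phi$ satisfies
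\[
 \frac1{C'}\sup_{[\tau_1,\tau_2]}\int_{\Sigma(\tau)\cap\{\sigma x\ge6d\}}
 \rho^{1+\lambda}\be+\int_U\rho^\lambda\bb
 \le C'\int_{\Sigma(\tau_1)\cap U}\rho^{1+\lambda}\be
 +C\int_U\big(\rho^\lambda|P_k\phi|^2+\one_{\rho\ge\rho_0}\bb\big).
\]
\end{proposition}
\begin{proof}
On the chosen half let
\[
 f=\big(1-\chi(x/3)\big)\rho^{1+\lambda},\qquad X=f\,(V-Y),\qquad
 J=J^{X,0}-\kappa\phi^2X,\qquad \kappa=\tfrac14(1-\gamma^2).
\]
Both $V-Y$ and $d\tau$ are uniformly timelike, so the flux of $J$ through
$\Sigma(\tau)$ is comparable to $f\be$. Also $J$ vanishes at $\rho=0$.

Near $\rho=0$ we add \eqref{KY}, \eqref{KW} for $W=fV$, and the two terms
\begin{align*}
 2X\phi\,(P-P_k)\phi&=\rho^\lambda\big(4k(\rho Y\phi)^2+O(\rho)\bb\big),\\
 -\kappa\Div(\phi^2X)&=\kappa\rho^\lambda
 \big((1+\lambda)\phi^2+2\phi\,\rho Y\phi+O(\rho)\bb\big).
\end{align*}
The result is
$\Div J=\rho^\lambda\big(\mathcal Q+O(\rho)\bb\big)+2X\phi\,P_k\phi$, where
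\[
 \mathcal Q=(1-\gamma+2k)(\rho Y\phi)^2
 +(1+\gamma+2k)\big(|D\phi|^2+2(V\phi)^2+\kappa\phi^2\big)
 +2(\dot V\phi+\kappa\phi)\,\rho Y\phi .
\]
At the horizon, \eqref{S} gives $|\dot V\phi|\le2|a||D\phi|+2a^2|V\phi|$.
Completing three squares shows that $\mathcal Q$ is positive definite as soon as
\[
 4a^2+2a^4+\kappa<1-\gamma^2 .
\]
This holds with a margin depending only on $\gamma$: we have
$1-\gamma^2\ge8a^2-16a^4\ge7a^2$, so the left side is at most
$(\frac57+\frac14)(1-\gamma^2)$. At null infinity $r^{-1}=\rho$, so the $\dot V$
term is $O(\rho)\bb$ and only $\kappa<1-\gamma^2$ is needed.

Since $|X\phi|\les\rho^\lambda\bb^{1/2}$, we conclude that
$\Div J\ge\rho^\lambda(c\,\bb-C|P_k\phi|^2)$ for $\rho\le\rho_0$, if $\rho_0$ is
small. On the rest of $U$ we have $|\Div J|\le C(\bb+|P_k\phi|^2)$. Now apply
\eqref{stokes} between $\tau_1$ and each $\tau\le\tau_2$.
\end{proof}

\subsection{Higher-order estimates}

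\begin{proposition}\label{endhigh}
For each $s\ge1$ there is $\rho_0>0$ such that solutions of $P\phi=G$ satisfy
\[
 \sup_{[\tau_1,\tau_2]}\int_{\Sigma(\tau)\cap\{\sigma x\ge6d\}}
 \rho^{1+\gamma}\be[\dk^{\le s-1}\phi]+\int_U\rho^\gamma|\dk^{\le s}\phi|^2
 \les E_s(\tau_1)+\|G\|_{s-1}^2+\int_{U\cap\{\rho\ge\rho_0\}}|\dk^{\le s}\phi|^2 .
\]
\end{proposition}
\begin{proof}
Let $\ang=(1-\Delta)^{1/2}$. It commutes with every term of \eqref{P} except
$a^2\sin^2\theta\,T^2$. Multiplication by $\sin^2\theta$ changes the degree of a
spherical harmonic by at most two. Hence $[\ang^j,\sin^2\theta]$ is bounded from
$H^{j-1}(\Sp)$ to $L^2(\Sp)$ for $j\geq1$.

Consider $\phi_{k,j,\Gamma}=Y^k\ang^j\Gamma\phi$, where $\Gamma$ is a product of
$|\Gamma|$ factors $T,\Phi$ and $k+j+|\Gamma|\le s-1$. Leibniz' rule in the second
form of \eqref{P} gives
\[
 P_k\phi_{k,j,\Gamma}=Y^k\ang^j\Gamma G
 +\sum_{l\le k}(c_l+\tilde c_lS)\phi_{l,j,\Gamma}
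 -a^2[\ang^j,\sin^2\theta]\,T^2\phi_{k,0,\Gamma}.
\]
Here $c_l,\tilde c_l$ are smooth functions of $\rho$, and the sum is absent if
$k=0$. We apply Proposition \ref{end} to $\phi_{k,j,\Gamma}$ by induction on $k+j$.
After multiplication by $\rho^k$, each error term is bounded in $L^2(\Sp)$ by
terms $\rho^{k'}\bb[\phi_{k',j',\Gamma'}]^{1/2}$ with $k'+j'<k+j$ and
$k'+j'+|\Gamma'|\le s-1$. Indeed, with $\Gamma'\in\{\Gamma,T\Gamma,\Phi\Gamma\}$:
\begin{itemize}
\item for $l\ge1$ write
$\rho^k\phi_{l,j,\Gamma'}=\rho^{k-1}\,\rho Y\phi_{l-1,j,\Gamma'}$;
\item for $l=0<k$ use $\phi_{0,j,\Gamma'}$ itself;
\item the commutator is bounded by $T\phi_{k,j-1,T\Gamma}$.
\end{itemize}
So the errors are controlled by the induction hypothesis. Finally, after
integration over spheres, the sums of $\rho^{2k}\be[\phi_{k,j,\Gamma}]$ and of
$\rho^{2k}\bb[\phi_{k,j,\Gamma}]$ are comparable to $\be[\dk^{\le s-1}\phi]$ and
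$|\dk^{\le s}\phi|^2$, respectively.
\end{proof}

\section{Energy-Morawetz estimate}\label{s:mor}

Given $\eps_\pm\in(0,\frac15]$, let $h=\min(1,\rho/\eps_\sigma)^2$. Note that $h=1$
for $|x|\le6d$. Define
\begin{gather*}
 \bm=(R\phi)^2+\mu^3\phi^2+\one_{|x|\ge2d}\,\mu\big((V\phi)^2+|D\phi|^2\big),\qquad
 \mathcal I=\int_\MM h\,\bm,\qquad
 \mathcal E=\sup_{[\tau_1,\tau_2]}\int_{\Sigma(\tau)}h\,j_V(d\tau),\\
 \mathcal R=\int_{\rho<\eps_\sigma}\rho\,\bb+|a|\int_{x\le-3d}h\,\bb,\qquad
 \mathcal D=E_1(\tau_1)+\|G\|_0^2+\mathcal T_1 .
\end{gather*}
In this section $c,C$ depend only on $d$, while $C'$ may depend on all parameters
other than $\tau_1,\tau_2$.

\begin{proposition}\label{EM}
There are $a_1,C_1>0$, depending only on $d$, such that for $|a|\le a_1$ and
$|\gamma|<1$ every solution of $P\phi=G$ satisfies
$\mathcal E+\mathcal I\le C_1\mathcal R+C'\mathcal D$.
\end{proposition}

\subsection{The Morawetz multiplier}

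To a function $f(x)$ we associate $w_f=\frac12\mu^2(f'-x\mu f)$. The second term
is there to bring $(V\phi)^2$ into the bulk. By \eqref{KR},
\begin{equation}\label{Kf}
 K^{fR,w_f}=(2f'-x\mu f)(R\phi)^2+f\mathcal A[\phi]+c_f\phi^2 ,
\end{equation}
where $c_f=xf(12\mu^2-2\mu^4)-(\mu^2w_f')'$ and
\[
 \mathcal A[\phi]=x\big(\mu(V\phi)^2+(4\mu-\mu^3)|D\phi|^2\big)+2V\phi\,V'\phi .
\]
Take $f=x$. We compute
\[
 (\mu^2(\mu^2)')'=-4\mu^3+24x^2\mu^2,\qquad
 (\mu^2(x^2\mu^3)')'=2\mu^5-38x^2\mu^4+48x^4\mu^3,
\]
so that $c_x=\mu^3(2-21x^2\mu+\mu^2+24x^4)$. As $x^2\mu\le\frac1{64}$, we obtain
\begin{equation}\label{mor}
 K^{xR,w_x}\ge(R\phi)^2+\mu^3\phi^2+x\mathcal A[\phi].
\end{equation}

\subsection{The bulk near trapping}

\begin{lemma}\label{trap}
Let $|a|$ be small and let $v\in H^2(\mathbb R_t\times(-\frac12,\frac12)\times\Sp)$
be supported in $|x|\le\frac14$. With integrals over all times,
\[
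 \int x\mathcal A[v]\ge-C|a|\int\big(|Pv|^2+|\partial_xv|^2+|v|^2\big).
\]
\end{lemma}
\begin{proof}
By density, assume that $v$ is smooth and compactly supported. Take the Fourier
transform in $t$ and fix $\omega\neq0$. With $T$ replaced by $-i\omega$, the
operator $-\mathcal O$ is self-adjoint, nonnegative and elliptic on $\Sp$, and it
commutes with $\Phi$. It has an orthonormal basis of eigenfunctions $\Theta$,
independent of $x$, with $-\mathcal O\Theta=\Lambda\Theta$, $\Phi\Theta=im\Theta$
and $\int_{\Sp}|D\Theta|^2=\Lambda$. Both sides of the claim are diagonal in this
basis. By Plancherel's theorem it suffices to treat one mode
$e^{-i\omega t}u(x)\Theta$, with a constant independent of the mode.

On this mode $V$ acts as $-i\nu$, where $\nu=\omega+ar^{-2}(a\omega-m)$. Hence
$\mathcal A$ integrates over the sphere to $(x+z)\,\Xi\,|u|^2$, where
\[
 \Xi=\mu\nu^2+(4\mu-\mu^3)\Lambda,\qquad z=\frac{2\nu\nu'}{\Xi}.
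\]
By \eqref{S}, $|a\omega-m|\le\sqrt\Lambda+|a||\nu|$. On $|x|\le\frac14$ this gives
$0<\omega^2\les\Xi$ and $|\nu|\les\Xi^{1/2}$, and for $1\le i\le4$ it gives
$|\nu^{(i)}|\les|a|\,\Xi^{1/2}$ and $|\Xi^{(i)}|\les\Xi$. Therefore
\begin{equation}\label{z}
 \|z\|_{C^3}\le C|a| .
\end{equation}

For any $f$, add the currents $J^{fR,w_f}$ of the real and imaginary parts of the
mode. The sum is independent of $t$ and compactly supported in $x$, so its
divergence integrates to zero over $x$ and $\Sp$. By \eqref{Kf}, writing $Pu$ for
the radial factor of $P$ applied to the mode,
\begin{equation}\label{virial}
 \Big|\int f\,(x+z)\,\Xi\,|u|^2dx\Big|
 \le C\|f\|_{C^3}\int\big(|Pu|^2+|u'|^2+|u|^2\big)dx .
\end{equation}
Finally $x(x+z)=(x+z)^2-z(x+z)\ge-z(x+z)$. The claim follows from \eqref{virial}
with $f=z$ and from \eqref{z}.
\end{proof}

\subsection{Proof of Proposition \ref{EM}}

Let $W=V-\chi(x/2)\,ar^{-2}S$, which equals $T$ in the trapping region and $V$ for
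$|x|\ge4d$. For a large constant $N$ we apply \eqref{stokes} on $\MM(\tau_1,\tau)$,
$\tau\le\tau_2$, to $hJ$, where
\[
 J=J^{xR+NW,\;w_x}.
\]

\emph{Boundary terms.} The frame components of $W-V$ are $O(|a|)$. By Lemma
\ref{flux}, for large $N$ and small $a$ the flux $j$ of $J$ satisfies
\begin{equation}\label{jcomp}
 \tfrac N2\,j_V(\xi)\le j(\xi)\le2N\,j_V(\xi)\qquad\text{for all future causal }\xi .
\end{equation}
Since $h\le C'\rho^{1+\gamma}$, the flux of $hJ$ through $\Sigma(\tau_1)$ is at most
$C'\mathcal D$.

\emph{The cutoff $h$.} Let $\xi^\pm$ be the future null covectors with frame
components $(1,\mp\sigma,0,0)$, so that $d\rho=\frac12\mu^2(\xi^+-\xi^-)$. By
\eqref{jV} and \eqref{Y},
\[
 \mu^2j_V(\xi^+)=\mu^4(Y\phi)^2+\mu^2|D\phi|^2+2\mu^3\phi^2\le\rho^2\bb .
\]
We have $0\le\dot h\le2\rho^{-1}\one_{\rho<\eps_\sigma}$ and $j(\xi^-)\ge0$. Thus
\eqref{jcomp} yields
\[
 dh(J)=\tfrac12\dot h\mu^2\big(j(\xi^-)-j(\xi^+)\big)
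 \ge-2N\rho\,\bb\,\one_{\rho<\eps_\sigma}.
\]

\emph{The bulk outside trapping.} By \eqref{S}, $|V'\phi|$ and $|W'\phi|$ are at
most $C|a|r^{-1}(|V\phi|+|D\phi|)$, and $W'=0$ in the trapping region. For
$x\ge-3d$ we have $r^{-1}\le C\mu$. So for small $a$,
\[
 x\mathcal A[\phi]\ge\tfrac12d^2\mu\big((V\phi)^2+|D\phi|^2\big)
 -C|a|\one_{x\le-3d}\,\bb\qquad\text{where }|x|\ge d .
\]
Together with \eqref{mor} and \eqref{KW}, this gives everywhere
\[
 K^{xR+NW,\,w_x}\ge c\,\bm+\chi^2x\mathcal A[\phi]
 -CN|a|\big(\bm+\one_{x\le-3d}\,\bb\big).
\]

\emph{The bulk at trapping.} Let $\zeta(t)$ be a cutoff supported in
$(\tau_1,\tau)$ and equal to $1$ on $[\tau_1+1,\tau-1]$, with derivatives bounded
independently of $\tau_1,\tau$. Take $\zeta=0$ if $\tau-\tau_1\le2$. Put
$v=\zeta\chi\phi$. The form $\mathcal A$ contains no $x$-derivatives. Hence,
where $\zeta=1$,
\[
 \mathcal A[v]=\chi^2\mathcal A[\phi],\qquad
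 |Pv|^2+|\partial_xv|^2+|v|^2\le C(G^2+\bm).
\]
On the remaining times, which have measure at most $2$, these relations hold up to
$O(\be)$. In the trapping region $\be\le Cj_V(d\tau)$, because $\tau=t$ there. So
Lemma \ref{trap} gives
\begin{equation}\label{cut}
 \int_{\MM(\tau_1,\tau)}\chi^2x\mathcal A[\phi]
 \ge-C|a|\big(\mathcal I+\|G\|_0^2\big)-C\mathcal E .
\end{equation}

\emph{The source.} The factor $xR\phi+w_x\phi+NW\phi$ is bounded by
$CN(\bm/\mu)^{1/2}$, except for the term $NT\phi$ in the trapping region. Since
$h/\mu\le C'\rho^\gamma$, the source contributes at most
\begin{equation}\label{src}
 C'\|G\|_0\,\mathcal I^{1/2}
 +2N\Big|\int_{\MM(\tau_1,\tau)\cap\{|x|\le2d\}}G\,T\phi\Big| .
\end{equation}
The last integral is at most $C(\mathcal T_1\mathcal E)^{1/2}$.

\emph{Conclusion.} Collecting the terms, we have for every $\tau\le\tau_2$
\[
 \frac N2\int_{\Sigma(\tau)}h\,j_V(d\tau)+c\int_{\MM(\tau_1,\tau)}h\,\bm
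 \le C\mathcal E+CN\big(|a|\mathcal I+\mathcal R\big)+C'\mathcal D
 +C'\sqrt{\mathcal D(\mathcal E+\mathcal I)} ,
\]
with $c,C$ independent of $N$. Take the supremum of each term on the left. Fix $N$
large enough to absorb $C\mathcal E$, and then $a_1$ small enough to absorb
$CN|a|\mathcal I$. Young's inequality completes the proof. \qed

\section{Proof of the main theorem}\label{s:proof}

\subsection{Proof of Theorem \ref{main} for $s=1$}\label{s:one}

We require $a_0\le a_1$ and $\bar\alpha\le1-4a_0^2$. Let
\[
 \mathcal B_-=\int_{x\le-3d}\rho^{\bar\alpha}\bb,\qquad
 \mathcal B_+=\int_{x\ge3d}\rho^{\beta-2}\bb .
\]
Apply Proposition \ref{end} with $k=0$ and these two exponents, and take
$\eps_\pm$ below the corresponding values of $\rho_0$. Then $h=1$ on the support
of the last error term there, which is thus bounded by a multiple of $\mathcal I$.
Since $\rho^{\bar\alpha}\le\rho^\alpha$, we obtain
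\[
 \mathcal B_\pm\le C_\pm\mathcal I+C'\mathcal D,\qquad
 C_-=C_-(d,\bar\alpha),\quad C_+=C_+(d,\beta).
\]
On the other hand $h\le(\rho/\eps_-)^{\bar\alpha}$ for $x<0$, so
\[
 \mathcal R\le\big(\eps_-^{1-\bar\alpha}+|a|\eps_-^{-\bar\alpha}\big)\mathcal B_-
 +\eps_+^{3-\beta}\mathcal B_+ .
\]
Choose $\eps_-$ and then $a_0$, both depending only on $d$ and $\bar\alpha$, and
finally $\eps_+$, so that
\[
 C_1C_-\big(\eps_-^{1-\bar\alpha}+a_0\eps_-^{-\bar\alpha}\big)
 +C_1C_+\eps_+^{3-\beta}\le\tfrac12 .
\]
All the quantities are finite because $\phi$ is smooth on the compact set $\MM$.
Proposition \ref{EM} therefore gives $\mathcal E+\mathcal I\les\mathcal D$.

Now $\mathcal E$ controls the energy on $|x|\le6d$, and $\mathcal I$ controls $\bb$
on every compact $x$-interval in $\{|x|\ge2d\}$. Applying Proposition \ref{end}
again, with the exponents $\alpha$ and $\beta-2$, we find
\begin{equation}\label{first}
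 \sup_{[\tau_1,\tau_2]}E_1+\int_{|x|\ge2d}\rho^\gamma\bb
 +\int_{|x|\le2d}\big((\partial_x\phi)^2+\phi^2\big)\les\mathcal D .
\end{equation}
This contains \eqref{mainest} for $s=1$.

\subsection{Proof of Theorem \ref{main} for $s\ge2$}\label{s:high}

Let $\partial^{\le k}$ denote products of at most $k$ factors chosen from $T$,
$\partial_x$ and the rotations of the Boyer--Lindquist chart. On compact
$x$-intervals these are equivalent to $\dk^{\le k}$.

\begin{lemma}\label{ell}
Let $I,I'\subset(-\frac12,\frac12)$ be compact intervals with $I$ in the interior of
$I'$. For $s\ge2$, on each leaf $\Sigma$,
\[
 \|\partial^{\le s}\phi\|_{L^2(\Sigma\cap\{x\in I\})}\les
 \|\partial^{\le1}(T,\Phi)^{\le s-1}\phi\|_{L^2(\Sigma\cap\{x\in I'\})}
 +\|\partial^{\le s-2}G\|_{L^2(\Sigma\cap\{x\in I'\})}.
\]
\end{lemma}
\begin{proof}
The field $\tilde\partial=\partial_x-H'T$ is tangent to $\Sigma$, and $H'$ is
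bounded on $I'$. By \eqref{P},
\[
 \tilde\partial(\mu^2\partial_x\phi)+\Delta\phi
 =O\big(|G|+|\partial^{\le1}(T,\Phi)^{\le1}\phi|\big).
\]
Multiply by $\eta(x)^2\Delta\phi$, with $\eta$ a cutoff between $I$ and $I'$, and
integrate by parts on $\Sigma$. The first term becomes
$\int\mu^2\nabla\partial_x\phi\cdot\tilde\partial(\eta^2\nabla\phi)$. This equals
$\int\eta^2\mu^2|\nabla\partial_x\phi|^2$ up to
$O\big(\int\eta|\nabla\partial_x\phi|(|\nabla T\phi|+|\nabla\phi|)\big)$. So we
control $\nabla\partial_x\phi$ and $\Delta\phi$, hence $\nabla^2\phi$, and the
equation gives $\partial_x^2\phi$. This is the case $s=2$.

Apply this case to $\partial^{\le k}\phi$. The commutator with $P$ has order $k+1$,
so $\partial^{\le k+2}\phi$ is bounded by
$\partial^{\le k+1}(T,\Phi)^{\le1}\phi$ and $\partial^{\le k}G$ on a slightly
larger interval. Iterating proves the lemma.
\end{proof}

Since $T$ and $\Phi$ commute with $P$, estimate \eqref{first} holds for
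$(T,\Phi)^{\le s-1}\phi$ with the right-hand side of \eqref{mainest}. We recover
the other derivatives in three steps.

\emph{The energy on compact intervals.} Use Lemma \ref{ell}. Its last term is
bounded uniformly in $\tau$ by its value at $\tau_1$ plus $C'\|G\|_{s-1}$, by the
fundamental theorem of calculus along $T$. The square of that initial value is
$\les E_s(\tau_1)$, because $G=P\phi$.

\emph{The region $|x|\ge3d$.} Integrating the square of Lemma \ref{ell} in $\tau$,
with $I'\subset\{|x|\geq2d\}$, bounds the last term in Proposition \ref{endhigh}.
That proposition then gives the remaining part of $E_s$, and the part of $B_s$ in
$|x|\ge3d$.

\emph{The region $|x|\le3d$.} Here we need $\partial^{\le s-1}\phi$ in $L^2$. By
Lemma \ref{ell} at order $s-1$, or trivially if $s=2$, it suffices to bound
$\partial^{\le1}\tilde\phi$ on $|x|\le4d$ for $\tilde\phi=(T,\Phi)^{\le s-2}\phi$.
Estimate \eqref{first} supplies everything but $D\tilde\phi$ in the trapping region.
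For this term, \eqref{K} and \eqref{stokes} with $X=0$ and $w=\chi(x/2)$ give
\begin{equation}\label{lagr}
 \int_{|x|\le2d}|D\tilde\phi|^2\les
 \int_{|x|\le4d}\big(|(T,\Phi)^{\le1}\tilde\phi|^2+|P\tilde\phi|^2\big)
 +\sup_{[\tau_1,\tau_2]}E_{s-1}.
\end{equation}
The right-hand side is already controlled. This proves Theorem \ref{main}. \qed

\subsection{Proof of Corollary \ref{decay}}\label{s:decay}

We use the mean value argument of \cite{DRp}, with interpolation as in \cite{FGW}.
Put $\gamma_0=-1+\delta$, $\gamma_1=-\delta_1$ and
$\vartheta=\gamma_1-\gamma_0\in(0,1)$. Since $\rho^2\be\le\bb$, Theorem \ref{main}
with exponent $\gamma_0$ gives
\[
 \sup_{\tau\ge\tau_1}E_3^{\gamma_0}(\tau)
 +\int_{\tau_1}^\infty E_3^{\gamma_0+1}(\tau)\,d\tau\les E_4^{\gamma_0}(\tau_1).
\]
So for $\tau\ge\tau_1+1$ there is $\tau'\in[\tau_1,\tau]$ with
$E_3^{\gamma_0+1}(\tau')\les(\tau-\tau_1)^{-1}E_4^{\gamma_0}(\tau_1)$. Theorem
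\ref{main} with exponent $\gamma_1$ and H\"older's inequality now yield
\[
 E_3^{\gamma_1}(\tau)\les E_3^{\gamma_1}(\tau')
 \le E_3^{\gamma_0+1}(\tau')^\vartheta E_3^{\gamma_0}(\tau')^{1-\vartheta}
 \les(1+\tau-\tau_1)^{-\vartheta}E_4^{\gamma_0}(\tau_1).
\]
For $\tau\le\tau_1+1$ the resulting bound is just boundedness of the energy.

On each half of $\Sigma(\tau)$ the tangential $\rho$-derivative is $Y+O(1)T$.
Sobolev's inequality on $\Sp$, integration in $\rho$ and Cauchy--Schwarz give
\[
 \sup_{\Sigma(\tau)}|\phi|^2\les
 \Big(\int_0^{1/2}\rho^{-1-\gamma_1}d\rho\Big)E_3^{\gamma_1}(\tau).
\]
The integral is finite because $\gamma_1<0$. As $\psi=\phi/r$, the corollary
follows. \qed

\appendix
\section{Sources supported at trapping}\label{s:app}

\begin{proof}[Proof of Proposition \ref{source}(i)]
We use the following Gaussian beam construction \cite[\S2]{Sbi}. Given a null
geodesic in a globally hyperbolic spacetime, a neighborhood of it and a compact
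time interval, there are smooth complex functions $u_\lambda$ supported in that
neighborhood such that $\Box_gu_\lambda$ stays bounded in $L^2$ over the interval,
while the initial energy of $u_\lambda$ tends to infinity.

By \eqref{metric}, there are null geodesics with zero axial angular momentum that
stay at the minimum $r=1+\sqrt{1+a^2}$ of $(r^2+a^2)/(r-1)$. For small $a$ they lie
in $|x|<d$, where $T$ is timelike. Given $L\gg1$, normalizing a beam produces $u$
supported in $|x|<d$, with $T$-energy $1$ at $t=0$ and
$\|\Box_gu\|_{L^2(0\le t\le L)}\le1/L$. The energy identity keeps its $T$-energy
comparable to $1$ on $[0,L]$, and Poincar\'e's inequality in $x$ bounds $u$ in
$L^2$ on each leaf. Let $\psi=(t/L)u$. Since $\Box_gt=0$,
\[
 F=\frac tL\,\Box_gu+\frac2L\,g^{-1}(dt,du).
\]
On $\MM(0,L)$ we get $E_1(0)+\|G\|_0^2\les1/L$, whereas $E_1(L)\gtrsim1$. The real
or the imaginary part of $\psi$ violates the proposed bound as $L\to\infty$.
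\end{proof}

The step that fails in \cite[\S5.2.3]{FGW} is the bound for the pairing of $F$
with $T\psi$ by a norm that degenerates at trapping.

\begin{proof}[Proof of Proposition \ref{source}(ii)]
If $\tau_2-\tau_1\le1$, then $\mathcal T_s\le\mathcal T_s'$. Otherwise the
$L^2$ norm of $G$ on the trapping part of each leaf is $\les(\mathcal T_1')^{1/2}$.
Integration by parts in $t$ then bounds the integral in \eqref{src} by
$C\sqrt{\mathcal T_1'(\mathcal E+\mathcal I)}$. This is the only place where
$\mathcal T_1$ was used, and $\mathcal T_s$ arose from it by commutation.
\end{proof}

\begin{proof}[Proof of Proposition \ref{source}(iii)]
First, for $v$ as in Lemma \ref{trap},
\begin{equation}\label{half}
 \big\||T|^{1/2}v\big\|_{L^2}^2\les\int\big(|Pv|^2+|\partial_xv|^2+|v|^2\big).
\end{equation}
Indeed, take $f=x+z$ in \eqref{virial}. As $f'\ge\frac12$ and $\omega^2\les\Xi$,
each mode satisfies
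\[
 |\omega|\int|u|^2\le2|\omega|\int f'|u|^2
 \le4\|\omega fu\|_{L^2}\|u'\|_{L^2}\les\int\big(|Pu|^2+|u'|^2+|u|^2\big).
\]

Let $s=1$. Approximate $\one_{|x|<2d}\,G$ in $L^2(\MM)$ by a smooth function with
compact support in $\{\tau_1<t<\tau_2,\ |x|<2d\}$, and subtract the forward
solution with this source. Theorem \ref{main} applies to the difference, with
$\mathcal T_1$ arbitrarily small. So we may assume that $G$ is such a function and
that $\phi$ is the forward solution, defined for all times. Set
\[
 \tilde\phi=(1+T)^{-1/2}\phi
 =\pi^{-1/2}\int_0^\infty t'^{-1/2}e^{-t'}\phi(t-t')\,dt',\qquad
 \tilde G=(1+T)^{-1/2}G .
\]
Then $P\tilde\phi=\tilde G$, $\tilde\phi$ vanishes for $\tau\le\tau_1$, and $\tilde G$
decays exponentially with all its derivatives. By Theorem \ref{main}, all the
spacetime norms of $\tilde\phi$ used below are finite on $\MM(\tau_1,\infty)$.

Repeat the proofs of Proposition \ref{EM} and \eqref{first} for $\tilde\phi$ on
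$\MM(\tau_1-1,\tau)$. Discard the nonnegative flux through $\Sigma(\tau)$ and let
$\tau\to\infty$. The term $C\mathcal E$ in \eqref{cut} stood for the integral of
$\be$ over the trapping region during the first and last unit of time, which now
tends to zero. Keeping \eqref{src} as it is, we obtain
\[
 \mathcal B:=\int_{|x|\ge2d}\rho^\gamma\bb[\tilde\phi]
 +\int_{|x|\le2d}\big((\partial_x\tilde\phi)^2+\tilde\phi^2\big)
 \les\|\tilde G\|_{L^2}^2+\Big|\int\tilde G\,T\tilde\phi\Big| ,
\]
with integrals over all times. Let $v=\chi(x/2)\tilde\phi$. By Plancherel's theorem,
the right-hand side is at most
$\|G\|_{L^2}^2+\|G\|_{L^2}\||T|^{1/2}v\|_{L^2}$. By \eqref{half},
$\||T|^{1/2}v\|_{L^2}^2\les\|G\|_{L^2}^2+\mathcal B$. Hence
$\mathcal B+\||T|^{1/2}v\|_{L^2}^2\les\|G\|_{L^2}^2$. The left-hand side controls
$\int\rho^\gamma\phi^2$, because $\phi=(1+T)^{1/2}\tilde\phi$. This proves the case
$s=1$.

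For $s\ge2$, part (ii) at order $s-1$ bounds $\sup E_{s-1}+B_{s-1}$ by
$E_s(\tau_1)+\|G\|_{s-1}^2$. This covers the region $|x|\ge3d$. It also bounds
$\partial_x(T,\Phi)^{\le s-2}\phi$ in $L^2$ on $|x|\le4d$, through \eqref{first}
with $\mathcal T_1'$. The case $s=1$ bounds $(T,\Phi)^{\le s-1}\phi$ in $L^2$. The
last step of Section \ref{s:high}, with \eqref{lagr}, then covers $|x|\le3d$.
\end{proof}

\end{document}
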